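# The local index formula in conformal geometry by retraction to fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponge and Wang proved that the Connes–Chern character of the conformal Dirac spectral triple over $C^\infty(M)\rtimes G$ is a conformal invariant, represented by explicit integrals over fixed-point sets. Their proof uses the Connes–Moscovici residue theorem and a differentiable local equivariant index theorem. We give a short proof that uses neither. A single homotopy formula gives conformal invariance and also moves each component of the character onto a fixed-point manifold. There the classical Lefschetz formula identifies it, and averaging over centralizers reassembles the components. The formula for the associated conformal invariants follows by direct substitution.

## 1. Introduction

### 1.1 Setting

We use the conventions of [PW1]. Let $M$ be a closed spin manifold of even dimension $n$ with a conformal class $\mathscr C$. The spinor bundles of the metrics in $\mathscr C$ are identified with one Hermitian bundle $S$, with grading $\gamma$. Let a group $G$ act conformally on $M$, with the action lifted to the spin structure. In [PW1], $G$ is the identity component of the group of such transformations. Put
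$$A=C^\infty(M),\qquad \mathcal A=A\rtimes G=\bigoplus_{\phi\in G}Au_\phi,\qquad u_\phi fu_\phi^{-1}=\phi f:=f\circ\phi^{-1}.$$

A cochain on $\mathcal A$ is *continuous* if it is continuous on each product $Au_{\phi_0}\times\dots\times Au_{\phi_j}$ (see the remark at the end of §4). We write $\mathbf{HP}^0(\mathcal A)$ for the even $(b+B)$-cohomology of finite sums of continuous cochains.

For $g\in\mathscr C$ write $\phi_*g=k_\phi^2g$. The algebra $\mathcal A$ acts on $L^2_g(S)$, with $u_\phi$ acting by the unitary $U_\phi=k_\phi^{n/2}\phi_*$. The Dirac operator $D=D_g$ and the automorphism $\sigma(fu_\phi)=k_\phi fu_\phi$ form the twisted spectral triple of [CM3]. On $S\oplus S$, graded by $\gamma\oplus(-\gamma)$, set
$$\tilde D=\begin{pmatrix}D&1\\1&-D\end{pmatrix},\qquad \alpha(a)=\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad c_q=\frac{(-1)^q\,q!}{2\,(2q)!}.$$
The *Connes–Chern character* of the triple is the class of
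$$\tau^g_{2q}(a_0,\dots,a_{2q})=c_q\operatorname{Str}\prod_{j=0}^{2q}\big(\alpha(a_j)-\tilde D^{-1}\alpha(\sigma a_j)\tilde D\big),\qquad 2q\ge n.\tag{1}$$

Suppose $g$ is $G$-invariant. Each fixed-point set $M^\phi$ is then a finite disjoint union of closed even-dimensional submanifolds, oriented as in [BGV, Prop. 6.14]. On a component of dimension $a$, with normal bundle $\nu$, put
$$\Upsilon^\phi=(-i)^{n/2}(2\pi)^{-a/2}\,\hat A(R^{TM^\phi})\wedge{\det}^{-1/2}\big(1-\phi|_\nu\,e^{-R^\nu}\big).$$
This is a closed even form. Define $\Phi=(\Phi_{2q})$ by
$$\Phi_{2q}(f_0u_{\phi_0},\dots,f_{2q}u_{\phi_{2q}})=\frac1{(2q)!}\int_{M^\phi}\Upsilon^\phi\wedge \hat f_0\,d\hat f_1\cdots d\hat f_{2q},\tag{2}$$
where $\phi=\phi_0\cdots\phi_{2q}$, $\hat f_0=f_0$ and $\hat f_j=(\phi_0\cdots\phi_{j-1})f_j$.

### 1.2 The theorems

**Theorem A** ([PW1, Theorems 7.7 and 8.4]).

1. *The cochains (1) are continuous cyclic cocycles. Their class $\mathbf{Ch}(\mathscr C)\in\mathbf{HP}^0(\mathcal A)$ is independent of $q$ and of $g\in\mathscr C$.*
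2. *For every $g\in\mathscr C$, every finitely generated projective $\mathcal A$-module $\mathcal E$ and every $\sigma$-connection $\nabla$ on $\mathcal E$,*
$$\operatorname{ind}D_\nabla=\langle\mathbf{Ch}(\mathscr C),\mathbf{Ch}(\mathcal E)\rangle.$$
3. *For every $G$-invariant metric in $\mathscr C$, the cochain $\Phi$ is a cocycle representing $\mathbf{Ch}(\mathscr C)$. In particular, all the indices in part 2 equal $\langle\Phi,\mathbf{Ch}(\mathcal E)\rangle$.*

Ponge and Wang assume that $\mathscr C$ is not the conformal class of the round sphere. By the Ferrand–Obata theorem [Fe], this guarantees that an invariant metric exists. The assumption plays no other role.

Their second main theorem evaluates the character on certain classes $\eta^\phi[\omega]$, whose definition is recalled in §5.

**Theorem B** ([PW1, Theorem 11.1]). *Let $\phi\in G$ have finite order, and let $\omega$ be an even mixed equivariant cycle on $M^\phi$. Then $I^\phi_g(\omega)=\langle[\tau^g_{2q}],\eta^\phi[\omega]\rangle$ depends only on $\mathscr C$ and $[\omega]$. For $G$-invariant $g$,*
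$$I^\phi_g(\omega)=\int_{M^\phi}\Upsilon^\phi\wedge\omega_0 .$$

### 1.3 Earlier work, and what is new

Chern–Hu [CH] and Azmi [Az] obtained cocycles of the form (2) by heat kernel methods, in equivariant cyclic theory and for finite groups respectively. Moscovici [Mo] suggested the conformal statement. The only complete proof I know is that of Ponge and Wang. It has four stages:

- index theory and conformal invariance for general twisted spectral triples ([PW3], [PW1, §§4–7]);
- the residue theorem of [CM2], extended to continuous cochains;
- equivariant heat asymptotics from the Volterra calculus, which verify the hypotheses of that theorem [PW2];
- Getzler rescaling, which gives a differentiable local equivariant index theorem and evaluates the residues [PW2].

The contribution of this paper is a new proof. Two short lemmas replace the first stage. The retraction and averaging argument of §4 replaces the other three. It treats all $\phi$ alike, whatever their order, and involves no residues, asymptotic expansions or curvature computations.

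The only index theorem we quote is the numerical Lefschetz formula of 1968. The earlier proof has to establish a stronger, local version of it. The Lefschetz formula says nothing about cyclic cocycles, and index pairings do not in general determine cyclic classes of algebraic crossed products: already $\mathbb C[\mathbb Z^2]$ has $K_0=\mathbb Z$ but $HP^0=\mathbb C^2$. Closing this gap is the work of §4. We do not compute the residue cocycle itself, which occurs in neither theorem.

Several ideas are borrowed:

- Pairs of homomorphisms are due to Cuntz [Cu]. Lemmas 1 and 2 are versions of results of Connes [Co], and the notation in Lemma 1 follows Quillen [Qu].
- Parametrices of small support are used as in [CM1].
- The Koszul argument is the localization of Atiyah–Segal [ASe].
- For trivial $G$, it is well known that the index theorem determines the character. For compact groups, the relation between equivariant K-theory, cyclic theory and fixed points is due to Brylinski and Block; see [Br, BG].
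- The splitting by conjugacy classes is standard; see [BN].

### 1.4 Quoted results

Besides basic facts about Dirac operators, isometry groups and Sobolev spaces, we use three classical results. We write $\operatorname{ch}=\operatorname{tr}\exp(-\text{curvature})$. For a Fredholm operator $P$ commuting with $U$, we put
$$\operatorname{ind}_UP=\operatorname{tr}(U|\ker P)-\operatorname{tr}(U|\operatorname{coker}P).$$

**(L) Lefschetz formula** ([ASe, ASi]; [BGV, §6.4]). Let a compact group act on the Riemannian spin manifold $M$, and on a Hermitian bundle $E$ with unitary connection. For $\phi$ in the group, split $E|_{M^\phi}=\bigoplus_zE_z$ into eigenbundles and put $\operatorname{ch}_\phi E=\sum_z z\operatorname{ch}E_z$. Then
$$\operatorname{ind}_\phi D_E^+=\int_{M^\phi}\Upsilon^\phi\wedge\operatorname{ch}_\phi E .$$

**(C) Cyclic cohomology of a manifold** ([Co, Part II, Lemma 45 and Theorem 46]). For a current $C$ on a closed manifold $F$, put $\Phi_C(f_0,\dots,f_j)=\frac1{j!}C(f_0\,df_1\cdots df_j)$. Every continuous cyclic cocycle on $C^\infty(F)$ of even degree $m>\dim F$ equals $\Phi_C+(b+B)\psi$, with $C$ a closed even current and $\psi$ a continuous odd cochain of degree less than $m$. One may replace $C$ by any homologous current.

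**(K) Basic K-theory** ([AH, Se]). Chern characters of vector bundles span $H^{\rm ev}(F;\mathbb C)$. Let a compact Lie group $\Gamma$ act on $M$. A complex of $\Gamma$-bundles on an invariant open subset, exact outside a compact set, defines a class in $K_\Gamma(M)$. On compact invariant subsets of that open set, the class restricts to the alternating sum of the bundles. The group $K_\Gamma(M)$ is generated by smooth invariant subbundles of products $M\times\mathbb C^l$, with $\mathbb C^l$ a unitary representation.

We abbreviate the pairing of a periodic class with $\mathbf{Ch}(e)$, for an idempotent matrix $e$, to $\langle\cdot,e\rangle$. In the standard normalization [GS], a cyclic $2q$-cocycle $\kappa$ and a closed even current $C$ satisfy
$$\langle\kappa,e\rangle=\frac1{2c_q}\sum\kappa(e_{i_0i_1},\dots,e_{i_{2q}i_0}),\qquad \langle\Phi_C,e\rangle=C(\operatorname{ch}e).\tag{3}$$

## 2. A homotopy formula

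Let $\theta$ be an automorphism of a unital algebra $\mathcal B$. We need two cases: $(\mathcal B,\theta)=(\mathcal A,\mathrm{id})$ and $(\mathcal B,\theta)=(A,\phi)$. On $j$-cochains define
$$\begin{aligned}
\lambda\psi(a_0,\dots,a_j)&=(-1)^j\psi(\theta^{-1}a_j,a_0,\dots,a_{j-1}),\\
d_i\psi(a_0,\dots,a_{j+1})&=\psi(a_0,\dots,a_ia_{i+1},\dots,a_{j+1}),\\
s\psi(a_0,\dots,a_{j-1})&=\psi(1,a_0,\dots,a_{j-1}),
\end{aligned}$$
and
$$b'=\sum_{i=0}^j(-1)^id_i,\qquad b=b'+\lambda d_0,\qquad N=\sum_{i=0}^j\lambda^i,\qquad B=Ns(1-\lambda).$$
We call these the *$\theta$-twisted* operators. For $\theta=\mathrm{id}$ they are the usual ones.

We have $sb'+b's=1$. On $\theta$-invariant cochains we also have $\lambda^{j+1}=1$, and
$$b'=\sum_{i=0}^j\lambda^{-i}d_0\lambda^i,\qquad b=\sum_{i=0}^{j+1}\lambda^{-i}d_0\lambda^i.$$
On such cochains, therefore,
$$Nb'=Nd_0N=bN=(b+B)N.\tag{4}$$

Let $\mathrm{Op}^r$ be the Fréchet space of operators on sections that are bounded $H^j\to H^{j-r}$ for all integers $j$. The trace is defined and continuous on $\mathrm{Op}^{-n-1}$.

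A *pair* consists of two continuous homomorphisms $\alpha,\beta:\mathcal B\to\mathrm{Op}^0$, not necessarily unital, with values in even operators on $S\oplus S$, such that:

- $\delta=\alpha-\beta$ maps $\mathcal B$ continuously into $\mathrm{Op}^{-1}$;
- a given even unitary $U$ satisfies $U\alpha(a)U^{-1}=\alpha(\theta a)$ and $U\beta(a)U^{-1}=\beta(\theta a)$.

In our two cases $U=1$ and $U=U_\phi\oplus U_\phi$ respectively. For even $m\ge n$ put
$$T_m(a_0,\dots,a_m)=\operatorname{Str}\big(\delta(a_0)\cdots\delta(a_m)U\big).$$
A *path of pairs* is a family of pairs with fixed $U$, such that $\alpha_t(a)\in\mathrm{Op}^0$ and $\delta_t(a)\in\mathrm{Op}^{-1}$, together with their $t$-derivatives, are continuous in $(t,a)$.

**Lemma 1.**

(a) *$\lambda T_m=T_m$ and $bT_m=0$.*

(b) *The cochains $c_qT_{2q}$, for $2q\ge n$, differ by $(b+B)$ of continuous cochains.*

(c) *For a path of pairs and $m\ge n+2$, we have $T_m|_{t=1}-T_m|_{t=0}=(b+B)\psi$, with $\psi$ continuous of degree $m-1$.*

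*Proof.* Put $\mu=\frac12(\alpha+\beta)$. For letters $x_i$ among $\mu,\delta,\dot\mu,\dot\delta$, write $[x_0\cdots x_j]$ for the cochain $\operatorname{Str}(x_0(a_0)\cdots x_j(a_j)U)$. Every bracket below contains at least $n+1$ letters $\delta$ or $\dot\delta$. It is thus defined, continuous and $\theta$-invariant. The trace property gives
$$\lambda[x_0x_1\cdots x_j]=(-1)^j[x_1\cdots x_jx_0].$$
Since $\alpha$ and $\beta$ are multiplicative, $b'$ acts on words as the graded derivation with
$$\delta\mapsto\mu\delta+\delta\mu,\qquad \mu\mapsto\mu\mu+\tfrac14\delta\delta,\qquad \dot\mu\mapsto\dot\mu\mu+\mu\dot\mu+\tfrac14(\dot\delta\delta+\delta\dot\delta).$$
By telescoping, $\delta^j\mapsto\mu\delta^j+\delta^j\mu$ for odd $j$.

(a) Clearly $T_m=[\delta^{m+1}]$ is fixed by $\lambda$. With $\zeta=[\mu\delta^{m+1}]$ we have $b'T_m=(1-\lambda)\zeta$. By (4), $(m+1)bT_m=N(1-\lambda)\zeta=0$.

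(b) We have
$$b'\zeta=\tfrac14T_{m+2}-[\mu\delta^{m+1}\mu],\qquad \lambda d_0\zeta=\tfrac14T_{m+2}+[\mu\delta^{m+1}\mu],$$
and $B\zeta=Nsb'T_m=(m+1)T_m-Nb'sT_m$. By (4),
$$(b+B)(\zeta+NsT_m)=\tfrac12T_{m+2}+(m+1)T_m.$$
Now use $c_q=-2(2q+1)c_{q+1}$.

(c) We have
$$b'[\dot\mu\delta^{m-1}]=[\mu\dot\mu\delta^{m-1}]-[\dot\mu\delta^{m-1}\mu]+\tfrac14[\dot\delta\delta^m]+\tfrac14[\delta\dot\delta\delta^{m-1}].$$
Apply $N$. The first two terms cancel, and the last two give $\frac12\dot T_m$. By (4),
$$\dot T_m=2(b+B)N[\dot\mu\delta^{m-1}].$$
Integrate in $t$. ∎

## 3. Conformal invariance and the index

Fix any $g\in\mathscr C$. Conformal covariance of the Dirac operator [Hi] says that
$$D_{k^2g}=k^{-(n+1)/2}D_gk^{(n-1)/2}.$$
It gives $U_\phi DU_\phi^{-1}=k_\phi^{-1/2}Dk_\phi^{-1/2}$. For $a=fu_\phi$ it follows that
$$Da-\sigma(a)D=\big(Df-fk_\phi^{1/2}Dk_\phi^{-1/2}\big)U_\phi\in\mathrm{Op}^0,$$
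continuously in $f$.

Call an odd operator $Q\in\mathrm{Op}^{-1}$ a *parametrix* if $1-DQ$ and $1-QD$ lie in $\mathrm{Op}^{-2}$. Set
$$W=(D\ \ 1),\qquad V=\begin{pmatrix}Q\\1-DQ\end{pmatrix},\qquad \beta_Q(a)=V\sigma(a)W.$$
Since $WV=1$, the map $\beta_Q$ is a homomorphism. Its values are even, because $V$ and $W$ are odd. With $\alpha$ as in §1.1, the difference $\delta_Q=\alpha-\beta_Q$ takes values in $\mathrm{Op}^{-1}$. This is immediate for three of its matrix entries, and the upper left entry is
$$a-Q\sigma(a)D=(1-QD)a+Q\big(Da-\sigma(a)D\big).$$
Thus $(\alpha,\beta_Q)$ is a pair on $\mathcal A$.

For $Q_0=D(1+D^2)^{-1}$, the operator $V$ is the first column of $\tilde D^{-1}$, while $W$ is the first row of $\tilde D$. So the cocycle $c_qT_{2q}$ of $(\alpha,\beta_{Q_0})$ is exactly (1).

**Proof of Theorem A(1).** Lemma 1(a) and (b) give everything except independence of $g$. Take $2q\ge n+2$. Parametrices form a convex set, so by Lemma 1(c) they all give the same class.

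Let $g_t=k^{2t}g$, and identify $L^2_{g_t}$ with $L^2_g$ by multiplication by $k^{tn/2}$. The representation of $\mathcal A$ becomes independent of $t$, and
$$D_t=k^{-t/2}Dk^{-t/2},\qquad \sigma_t(a)=k^{-t}\sigma(a)k^t.$$
The parametrices $k^{t/2}Q_0k^{t/2}$ of $D_t$ give a path of pairs. Apply Lemma 1(c) again. ∎

**Lemma 2.** *Let $Q$ be a parametrix and $e\in M_l(\mathcal A)$ an idempotent. Let $U$ be an even unitary on $L^2(S)^l$ commuting with $D$, $Q$, $e$ and $\sigma(e)$, and let it act diagonally on the double. For even $m>n$,*
$$\operatorname{Str}\big(\delta_Q(e)^{m+1}U\big)=\operatorname{ind}_U\big(\sigma(e)D^+e\big)-\operatorname{ind}_U\big(\sigma(e)D^-e\big).$$

*Proof.* We first recall Calderón's formula. Let $P$ and $P'$ be bounded operators in opposite directions between two Hilbert spaces, both commuting with $U$. If $(1-P'P)^j$ and $(1-PP')^j$ are trace class, then
$$\operatorname{ind}_UP=\operatorname{Tr}U(1-P'P)^j-\operatorname{Tr}U(1-PP')^j.$$
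Indeed, replacing $P'$ by $\sum_{i<j}(1-P'P)^iP'$ reduces to $j=1$. Two choices of $P'$ then differ by a trace class operator, so the right side is independent of $P'$. The formula is evident when $P'$ is the partial inverse of $P$.

Now put $p=\alpha(e)$ and $p'=\beta_Q(e)$. The operator $x=(p-p')^2$ commutes with both idempotents, $x^{m/2}$ is trace class, and
$$p-pp'p=px,\qquad p'-p'pp'=p'x.$$
On each half of the grading, Calderón's formula therefore gives
$$\operatorname{ind}_U\big(p'p:\operatorname{ran}p\to\operatorname{ran}p'\big)=\operatorname{Tr}U(p-p')x^{m/2}=\operatorname{Tr}U\delta_Q(e)^{m+1}.$$

The operator $W$ maps $\operatorname{ran}p'$ isomorphically onto $\sigma(e)H^{-1}$, with inverse $V$. It turns $p'p$ into $\sigma(e)De:eL^2\to\sigma(e)H^{-1}$. This operator is inverted modulo $\mathrm{Op}^{-1}$ by $eQ\sigma(e)$. Its kernel and cokernel are thus unchanged if we regard it as an operator $eH^1\to\sigma(e)L^2$. ∎

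**Proof of Theorem A(2).** Write $\mathcal E=e\mathcal A^l$. By the definitions in [PW1, §2],
$$\operatorname{ind}D_\nabla=\tfrac12(\operatorname{ind}D_\nabla^+-\operatorname{ind}D_\nabla^-),$$
and for the Grassmann connection $D_\nabla$ is $\sigma(e)De:eH^1\to\sigma(e)L^2$. Any other $\sigma$-connection differs from this one by a module map, that is, by a matrix whose entries are sums of terms $a(Da'-\sigma(a')D)$. This changes $D_\nabla$ by an $L^2$-bounded operator. Such an operator is compact from $H^1$ to $L^2$, so it does not affect the indices. Now apply Lemma 2 with $U=1$, and (3). ∎

## 4. The fixed-point formula

We prove Theorem A(3). Let $g$ be $G$-invariant, so that $\sigma=\mathrm{id}$, and fix $m=2q=n+2$.

The cochains (1) and (2) are pulled back from the crossed product by the full automorphism group of the Riemannian spin manifold $M$. We may therefore take $G$ to be this group. It is a compact Lie group, although it is still treated as discrete in $\mathcal A$.

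For $\phi\in G$ define cochains on $A$ by
$$\tau^\phi(f_0,\dots,f_m)=c_q\operatorname{Str}\big(\delta_{Q_0}(f_0)\cdots\delta_{Q_0}(f_m)U_\phi\big),$$
$$\Phi^\phi(f_0,\dots,f_{2j})=\frac1{(2j)!}\int_{M^\phi}\Upsilon^\phi\wedge f_0\,df_1\cdots df_{2j}.$$
In Steps 1 and 2 we fix $\phi$ and prove that, for the $\phi$-twisted operators,
$$\tau^\phi-\Phi^\phi=(b+B)\psi^\phi,\qquad\text{with $\psi^\phi$ continuous, odd and of degree}\le n+1.\tag{5}$$

### Step 1. Retraction to $F=M^\phi$

Choose a tubular neighbourhood of $F$. Let $\rho$ be a cutoff on it that depends only on the distance to $F$, has compact support, and equals $1$ on an open neighbourhood $O$ of $F$. Define $r_t:M\to M$ by
$$r_t(\exp v)=\exp\big((1-t\rho(v))v\big)$$
for normal vectors $v$ in the tube, and by the identity elsewhere. These smooth maps commute with $\phi$ and fix $F$ pointwise. Moreover $r_0=\mathrm{id}$ and $r_1(O)\subset F$. If $F$ is empty, take $O=\emptyset$ and $r_t=\mathrm{id}$.

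By compactness there is an $\varepsilon>0$, less than the injectivity radius, such that
$$d(y,\phi y)>(m+1)\varepsilon\qquad\text{for all }y\notin O.\tag{6}$$
The pseudodifferential operator $Q_0$ has a smooth kernel off the diagonal. Multiply its kernel by a smooth function of $d(x,y)$ that equals $1$ near $0$ and vanishes beyond $\varepsilon$. This gives a parametrix $Q_1$ commuting with $U_\phi$. Put $Q_t=(1-t)Q_0+tQ_1$. Then
$$f\mapsto\alpha(f\circ r_t),\qquad f\mapsto\beta_{Q_t}(f\circ r_t)$$
is a path of pairs on $(A,\phi)$. By Lemma 1, $\tau^\phi$ differs from the twisted cyclic cocycle
$$\tau'(f_0,\dots,f_m)=c_q\operatorname{Str}\big(U_\phi\,\delta_{Q_1}(f_0\circ r_1)\cdots\delta_{Q_1}(f_m\circ r_1)\big)\tag{7}$$
by $(b+B)$ of a continuous cochain of degree $n+1$.

We claim that *$\tau'$ depends only on the restrictions $f_j|_F$.* By twisted cyclicity, it suffices to show that (7) vanishes when $f_m|_F=0$. In that case $f_m\circ r_1$ vanishes on $O$. For any $f$, the kernel of $\delta_{Q_1}(f)$ is supported where $y\in\operatorname{supp}f$ and $d(x,y)\le\varepsilon$. So the kernel of the operator in (7) is supported where
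$$y\notin O\qquad\text{and}\qquad d(x,\phi y)\le(m+1)\varepsilon.$$
By (6) this closed set misses the diagonal. Hence the supertrace is zero, which proves the claim.

Restriction $A\to C^\infty(F)$ has a continuous linear section, so $\tau'$ is the pullback of a unique continuous cochain $\kappa$ on $C^\infty(F)$. Since $\phi$ acts trivially on $F$, pullback carries the ordinary operators $\lambda,b,B$ to the twisted ones. Thus $\kappa$ is an *ordinary* cyclic cocycle. If $F$ is empty, then $\tau'=0=\Phi^\phi$ and (5) is already proved.

### Step 2. Identification of $\kappa$

By (C), $\kappa$ is cohomologous to $\Phi_C$ for a closed even current $C$ on $F$. To obtain (5), it suffices to show that $C$ is homologous to the current $\int_F\Upsilon^\phi\wedge(\cdot)$. Equivalently, the two currents must agree on $H^{\rm ev}(F;\mathbb C)$.

Let $\Gamma$ be the closure of the group generated by $\phi$. Take a unitary representation $\mathbb C^l$ of $\Gamma$, in which $\phi$ acts by $w=\operatorname{diag}(z_1,\dots,z_l)$. Let $E\subset M\times\mathbb C^l$ be a smooth invariant subbundle, with orthogonal projection $e\in M_l(A)$. Over $F$ the projection commutes with $w$. So $e|_F=\bigoplus_ze_z$ is block diagonal, and $e_z$ projects onto $E_z$.

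Put $e'=e\circ r_1$ and $U=U_\phi\otimes w$. Then $U$ commutes with $D$, $Q_1$ and $e'$. The operator $e'De'$ is the self-adjoint Dirac operator twisted by $r_1^*E$, and $r_1^*E|_F=E|_F$. Using (3), (7), Lemma 2 and (L) in turn, we get
$$\begin{aligned}
C(\operatorname{ch}_\phi E)&=\sum_zz\,\langle\kappa,e_z\rangle
=\tfrac12\operatorname{Str}\big(\delta_{Q_1}(e')^{m+1}U\big)\\
&=\operatorname{ind}_\phi D^+_{r_1^*E}
=\int_F\Upsilon^\phi\wedge\operatorname{ch}_\phi E.
\end{aligned}$$
By (K), the two currents agree on $\operatorname{ch}_\phi K_\Gamma(M)$.

These classes span $H^{\rm ev}(F;\mathbb C)$. To see this, let $E_0$ be any bundle on $F$, with trivial $\Gamma$-action. Pull $E_0\otimes\Lambda^\bullet\nu_{\mathbb C}$ back to the tube, and give it the differential $v\wedge$ at the point $\exp v$. This complex is exact off $F$, so it defines a class in $K_\Gamma(M)$. The value of $\operatorname{ch}_\phi$ on this class is
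$$\operatorname{ch}(E_0)\wedge\sum_j(-1)^j\operatorname{ch}_\phi(\Lambda^j\nu_{\mathbb C}).$$
The second factor has degree-zero part $\det(1-\phi|_\nu)$, which vanishes nowhere. It is therefore invertible in $H^{\rm ev}(F;\mathbb C)$. The classes $\operatorname{ch}(E_0)$ span by (K), so the displayed classes span too. This proves (5).

### Step 3. Averaging and assembly

Call a family $(\psi^\phi)_{\phi\in G}$ of cochains on $A$ *covariant* if
$$\psi^{h\phi h^{-1}}(hf_0,\dots,hf_j)=\psi^\phi(f_0,\dots,f_j)\qquad\text{for all }h\in G.$$
The family $(\tau^\phi)$ is covariant because $U_h$ commutes with $D$ and $Q_0$. The family $(\Phi^\phi)$ is covariant because $\Upsilon^\phi$ and the orientation of $M^\phi$ are natural.

The primitives in (5) can also be chosen covariant. Choose one $\phi$ in each conjugacy class. Its centralizer $Z$ is compact, fixes $\tau^\phi-\Phi^\phi$, and commutes with the $\phi$-twisted operators. So we may replace $\psi^\phi$ by its Haar average over $Z$. The average is continuous, since isometries preserve the $C^r$ norms. Being $Z$-invariant, it extends uniquely to a covariant family on the conjugacy class, and (5) holds for every member of this family.

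A covariant family of bounded degree defines a cochain on $\mathcal A$ by
$$\widehat\psi(f_0u_{\phi_0},\dots,f_ju_{\phi_j})=\psi^\phi(\hat f_0,\dots,\hat f_j),\qquad\phi=\phi_0\cdots\phi_j.$$
This cochain is continuous if each $\psi^\phi$ is. The construction plainly commutes with the $d_i$ and with $s$. It also carries the twisted $\lambda$ to the ordinary one. Indeed, moving the last argument of $\widehat\psi$ to the front gives
$$\psi^{\phi_j\phi\phi_j^{-1}}(f_j,\phi_j\hat f_0,\dots,\phi_j\hat f_{j-1})=\psi^\phi(\phi_j^{-1}f_j,\hat f_0,\dots,\hat f_{j-1}),$$
and $\phi_j^{-1}f_j=\phi^{-1}\hat f_j$. The construction therefore commutes with $b+B$.

It sends $(\Phi^\phi)$ to $\Phi$, by (2). It sends $(\tau^\phi)$ to $\tau^g_m$, because $\delta_{Q_0}(fu_h)=\delta_{Q_0}(f)U_h$ and $U_h\delta_{Q_0}(f)=\delta_{Q_0}(hf)U_h$. Hence (5) yields
$$\tau^g_{n+2}-\Phi=(b+B)\widehat\psi,$$
with $\widehat\psi$ continuous, odd and of degree at most $n+1$. So $\Phi$ is a cocycle representing $\mathbf{Ch}(\mathscr C)$. This completes the proof of Theorem A. ∎

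**Remark on continuity.** Continuity of multilinear maps on $\mathcal A$ is also checked summand by summand in [PW1, §7]. The theorem has to be read in this way, because $\Phi$ itself need not be jointly continuous on the whole uncountable direct sum.

For example, let $u_x$ rotate the first factor of $S^2\times T^2$ by the angle $x\in(0,1)$. For suitable rotation-invariant $f_j$, the value $|\Phi_2(f_0u_x,f_1u_y^{-1},f_2)|$ blows up as $0\ne x-y\to0$. Joint continuity would bound it by $v(x)v(y)$ for some finite function $v$. This is impossible, since $v$ is bounded on some uncountable set.

## 5. The conformal invariants

Let $\phi\in G$ have finite order, with centralizer $Z$ and fixed-point set $F$. Put $C_p(Z)=\mathbb C[Z^{p+1}]$. A *mixed equivariant chain* is an element $\omega$ of $\prod_{p,j}C_p(Z)\otimes_Z\Omega^j(F)$. The differential is the group boundary plus $(-1)^pd$. We write $\omega_0\in\Omega(F)$ for the component with $p=0$.

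The map $\eta^\phi$ in the statement of Theorem B is defined in [Po] and [PW1, §10] by
$$\eta^\phi[\omega]=[J\operatorname{sh}y].$$
Here $y\in\prod_{p,j}C_p(Z)\otimes_ZA^{\hat\otimes(j+1)}$ is a cycle with $[\pi y]=[\omega]$, and the three chain maps have the following form.

- The quasi-isomorphism $\pi$ preserves $p$. For $p=0$ it is
$$f_0\otimes\dots\otimes f_j\mapsto\tfrac1{j!}\,f_0\,df_1\cdots df_j\big|_F.$$
- The cyclic Eilenberg–Zilber map is $\operatorname{sh}=\sum_{i\ge0}\operatorname{sh}^{(i)}$. The term $\operatorname{sh}^{(0)}$ is the usual shuffle map. The term $\operatorname{sh}^{(i)}$ sends bidegree $(p,j)$ to $(p+j+2i,\,p+j+2i)$. It is a linear combination of composites of the face, degeneracy and twisted cyclic operators of the two factors.
- With $h=\phi h_j^{-1}$, the map $J$ sends $(h_0,\dots,h_j)\otimes f_0\otimes\dots\otimes f_j$ to
$$(hf_0)u_{hh_0}\otimes(h_0^{-1}f_1)u_{h_0^{-1}h_1}\otimes\dots\otimes(h_{j-1}^{-1}f_j)u_{h_{j-1}^{-1}h_j}.$$

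**Proof of Theorem B.** The first assertion follows from Theorem A(1). For invariant $g$, Theorem A(3) gives $I^\phi_g(\omega)=\Phi(J\operatorname{sh}y)$.

In the formula for $J$, the group elements multiply to $\phi$, and the translated functions appearing in (2) are $hf_0,\dots,hf_j$. Since $\Phi^\phi$ is $Z$-invariant,
$$\Phi\big(J((h_0,\dots,h_j)\otimes f_0\otimes\dots\otimes f_j)\big)=\Phi^\phi(f_0,\dots,f_j).$$
This vanishes if some entry other than $f_0$ equals $1$.

Such an entry occurs in every term of $\operatorname{sh}^{(i)}$ on bidegree $(p,j)$, unless $p=i=0$ (compare [Ba, §III]). If $i=0$ and $p>0$, the shuffle map applies a degeneracy to the functions. If $i>0$, the $j+1$ original functions occupy at most $j+1$ of at least $j+3$ slots, so at least two entries equal $1$.

Only the term $p=i=0$ survives, and so
$$I_g^\phi(\omega)=\Phi^\phi(y_0)=\int_F\Upsilon^\phi\wedge(\pi y)_0.$$
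Finally, $\pi y-\omega$ is a boundary. Its component with $p=0$ is therefore an exact form plus a sum of forms $h'\xi-\xi$ with $h'\in Z$. The closed $Z$-invariant current $\int_F\Upsilon^\phi\wedge(\cdot)$ vanishes on these, so we may replace $(\pi y)_0$ by $\omega_0$. ∎

## References

[AH] M. Atiyah, F. Hirzebruch, *Vector bundles and homogeneous spaces*, Proc. Sympos. Pure Math. 3 (1961), 7–38.

[ASe] M. Atiyah, G. Segal, *The index of elliptic operators II*, Ann. of Math. 87 (1968), 531–545.

[ASi] M. Atiyah, I. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[Az] F. Azmi, *The equivariant Dirac cyclic cocycle*, Rocky Mountain J. Math. 30 (2000).

[Ba] A. Bauval, *Théorème d'Eilenberg–Zilber en homologie cyclique entière*, arXiv:1611.08437.

[BG] J. Block, E. Getzler, *Equivariant cyclic homology and equivariant differential forms*, Ann. Sci. École Norm. Sup. 27 (1994), 493–527.

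[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[BN] J.-L. Brylinski, V. Nistor, *Cyclic cohomology of étale groupoids*, K-Theory 8 (1994).

[Br] J.-L. Brylinski, *Cyclic homology and equivariant theories*, Ann. Inst. Fourier 37, no. 4 (1987), 15–28.

[CH] S. Chern, X. Hu, *Equivariant Chern character for the invariant Dirac operator*, Michigan Math. J. 44 (1997).

[CM1] A. Connes, H. Moscovici, *Cyclic cohomology, the Novikov conjecture and hyperbolic groups*, Topology 29 (1990), 345–388.

[CM2] A. Connes, H. Moscovici, *The local index formula in noncommutative geometry*, Geom. Funct. Anal. 5 (1995), 174–243.

[CM3] A. Connes, H. Moscovici, *Type III and spectral triples*, arXiv:math/0609703.

[Co] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985), 41–144.

[Cu] J. Cuntz, *A new look at KK-theory*, K-Theory 1 (1987), 31–51.

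[Fe] J. Ferrand, *The action of conformal transformations on a Riemannian manifold*, Math. Ann. 304 (1996), 277–291.

[GS] E. Getzler, A. Szenes, *On the Chern character of a theta-summable Fredholm module*, J. Funct. Anal. 84 (1989), 343–357.

[Hi] N. Hitchin, *Harmonic spinors*, Adv. Math. 14 (1974), 1–55.

[Mo] H. Moscovici, *Local index formula and twisted spectral triples*, arXiv:0902.0835.

[Po] R. Ponge, *Cyclic homology and group actions*, arXiv:1706.08992.

[PW1] R. Ponge, H. Wang, *Noncommutative geometry and conformal geometry. I. Local index formula and conformal invariants*, J. Noncommut. Geom. 12 (2018), 1573–1639; arXiv:1411.3701.

[PW2] R. Ponge, H. Wang, *Noncommutative geometry and conformal geometry, II. Connes–Chern character and the local equivariant index theorem*, J. Noncommut. Geom. 10 (2016), 307–378.

[PW3] R. Ponge, H. Wang, *Index map, σ-connections, and Connes–Chern character in the setting of twisted spectral triples*, Kyoto J. Math. 56 (2016); arXiv:1310.6131.

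[Qu] D. Quillen, *Algebra cochains and cyclic cohomology*, Publ. Math. IHÉS 68 (1988), 139–174.

[Se] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.
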